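\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\js}{\langle s\rangle}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \underline{#1}\par\nopagebreak\smallskip}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

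\title[Smooth controllability with Navier conditions]{Smooth controllability of the Navier-Stokes equation with Navier conditions. A short proof by a reversible flow.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Liao, Sueur and Zhang: the 3D Navier-Stokes equation, with a Navier slip-with-friction condition on the uncontrolled part of the boundary, can be driven to rest in any time, from any $H^1$ data, along a strong solution. We push the fluid along one steady potential field and pull it back along the same path. This reversal cancels the mean of the viscous boundary layer, which then dissipates without being controlled. One explicit boundary layer profile and one $L^4$ estimate replace the fourth order expansion and the conormal estimates of the original proof. No topological assumption is needed on the domain or on the controlled part of its boundary.
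\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Setting}
Let $\Omega$ be a smooth bounded connected open subset of $\R^3$, with outward unit normal $\bn$, and let $\Sigma$ be a non-empty open subset of $\p\Omega$. The friction at the wall is described by a smooth field $M=M(x)$ of symmetric matrices. For a vector field $u$ we write
\[
u_{\rm tan}:=u-(u\cdot\bn)\bn,\quad D_{ij}(u):=\tfrac12(\p_iu_j+\p_ju_i),\quad \cN(u):=(D(u)\bn+Mu)_{\rm tan}.
\]
We study the velocity $u$ and the pressure $p$ of a fluid governed by
\begin{equation}\label{NS}
\begin{cases}
\p_tu+u\cdot\na u-\Delta u+\na p=0\quad\text{and}\quad\dive u=0&\text{in }\Omega,\\
u\cdot\bn=0\quad\text{and}\quad\cN(u)=0&\text{on }\p\Omega\setminus\Sigma,\\
u=u_0&\text{at }t=0.
\end{cases}
\end{equation}
Nothing is prescribed on $\Sigma$. The control is the trace of the solution on this set.

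\subsection{Main result: smooth small-time global exact controllability}
We look for solutions in the class
\begin{equation}\label{class}
C([0,T];H^1(\Omega))\cap L^2((0,T);H^2(\Omega)).
\end{equation}

\begin{theorem}\label{main}
For every $T>0$ and every divergence free $u_0\in H^1(\Omega)$ tangent to $\p\Omega$, the system \eqref{NS} has a solution $u$ in the class \eqref{class} such that $u(T,\cdot)=0$.
\end{theorem}

This theorem is due to Liao, Sueur and Zhang \cite[Theorem 1.1]{LSZ}, who state it for a simply connected domain. It upgrades to strong solutions the result of Coron, Marbach and Sueur \cite{CMS} on Leray solutions, which followed the works of Coron \cite{CoronNS} and of Coron and Fursikov \cite{CF}. All these papers use Coron's return method \cite{CoronE,Glass3D}, in which a large potential flow carries the vorticity to the control zone. Such a flow violates the Navier condition and creates a boundary layer, described by Iftimie and Sueur in \cite{IS}. In \cite{CMS} the control is used to cancel several moments of this layer, following Marbach's method of well-prepared dissipation \cite{Marbach}. The same is done for related systems in \cite{CFLMS,RW}. To keep the solution strong, \cite{LSZ} expands it to the fourth order, controls the moments of four successive layers, and estimates the remainder in the conormal framework of Masmoudi and Rousset \cite{MR}.

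Our proof also uses the return method and the dissipation of the layer. It is shorter because of three observations.
\begin{itemize}
\item[(1)] \emph{The layer needs no control.} Take a potential flow $\lambda'(s)\na\theta(x)$, where $\lambda$ starts from $0$ and comes back to $0$. In Lagrangian coordinates, the mean of the layer in the normal variable depends on time only through $\lambda(s)$. It therefore vanishes when the flow stops, and this one cancellation gives enough decay.
\item[(2)] \emph{One profile is enough.} The norm of $L^4$ is subcritical, so it prevents blow-up. The error left by the first boundary layer profile is already small in this norm, and it is estimated by testing the equation once.
\item[(3)] \emph{Boundary particles need not be flushed.} Smallness in $L^4$ only requires that most particles visit the control zone. A single steady field $\na\theta$ achieves this, by a volume argument.
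\end{itemize}

\begin{remark}
Because of {\rm(1)} and {\rm(3)}, we assume neither that $\Omega$ is simply connected nor that $\Sigma$ meets every component of $\p\Omega$. The latter assumption is made in \cite{CMS}, and in the remark of \cite{LSZ} on multiply connected domains. For the 2D Euler equation, approximate controllability in $L^p$ without it goes back to Coron \cite{CoronE}; see also \cite{GlassAdd}.
\end{remark}

\begin{remark}
Several of our tools are borrowed. Flows which go out and come back appear in the constructions of Coron and Glass. The cancellation in {\rm(1)} is of the same kind as Purcell's scallop theorem \cite{Purcell}. Transporting the velocity as a one-form and projecting afterwards is the Cauchy-Weber, or impulse, formulation \cite{Oseledets}. Energy estimates in $L^p$ are classical \cite{BdV87}, and so is the existence of a strong solution near a good approximate one \cite{CCRT}. The argument for {\rm(3)} is a variant of Poincar\'e's recurrence theorem.
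\end{remark}

\begin{remark}
The only controllability result that we use without proof is Guerrero's local theorem for small data \cite{Guerrero}, which is also the last step in \cite{CMS} and \cite{LSZ}. We do not treat the application to Lagrangian controllability given in \cite{LSZ}.
\end{remark}

\subsection{Organization of the rest of the paper}
Section \ref{sec-scheme} reduces Theorem \ref{main} to two statements: the existence of approximate solutions (Theorem \ref{th-W}) and a remainder estimate (Theorem \ref{th-stab}). The boundary layer profile is built in Section \ref{sec-layer}. The two statements are proved in Sections \ref{sec-W} and \ref{sec-rem}. Classical facts on strong solutions are proved in Appendix \ref{app}.

\section{Scheme of proof of Theorem \ref{main}}\label{sec-scheme}

\subsection{Domain extension}
Near a point of $\Sigma$, write $\Omega$ as a subgraph and add a small non-negative bump to the graph. This gives a smooth bounded connected domain $\cO\supset\Omega$ which coincides with $\Omega$ near $\p\Omega\setminus\Sigma$, and an open ball $B$ with $\overline B\subset\cO\setminus\overline\Omega$. We extend $M$ to $\p\cO$, keeping it smooth and symmetric, and we still write $\bn$ for the normal. We set $\|\cdot\|_p:=\|\cdot\|_{L^p(\cO)}$, $(\na u)_{ij}:=\p_iu_j$ and
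\[
\cV:=\{w\in H^1(\cO):\ \dive w=0\text{ in }\cO,\ w\cdot\bn=0\text{ on }\p\cO\}.
\]

Let $S$ be the shape operator of $\p\cO$, so that $S\tau=\tau\cdot\na\bn$ for tangent vectors $\tau$. Differentiating $u\cdot\bn=0$ along the boundary gives $2(D(u)\bn)_{\rm tan}=\curl u\times\bn-2Su$. Hence, on any open part of the boundary where $u\cdot\bn=0$,
\[
\cN(u)=0\iff\curl u\times\bn=Au,\quad\text{with}\quad Av:=2\big((S-M)v_{\rm tan}\big)_{\rm tan}.
\]
The matrix $A$ is symmetric, and we extend it smoothly to $\overline\cO$.

We shall use the following standard facts. The Leray projector $\PP$ is bounded on $W^{j,p}(\cO)$ for $j\ge0$ and $1<p<\infty$, see \cite{ADN,FM}. It does not change the curl, and
\begin{equation}\label{Pcurl}
\PP\curl\Theta=\curl\Theta\quad\text{if }\Theta\in H^1(\cO)\text{ and }\Theta\times\bn=0\text{ on }\p\cO.
\end{equation}
For $1<p<\infty$ one has the trace inequality
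\begin{equation}\label{trace}
\|\zeta\|_{L^p(\p\cO)}\lesssim\|\zeta\|_p^{1-\frac1p}\|\zeta\|_{W^{1,p}}^{\frac1p}.
\end{equation}
Finally, for $r\in\cV\cap H^2$ and $\xi\in H^1$ tangent to $\p\cO$, integration by parts gives
\begin{align}
-\int_\cO\Delta r\cdot\xi&=\int_\cO\curl r\cdot\curl\xi-\int_{\p\cO}(\curl r\times\bn)\cdot\xi,\label{green1}\\
\int_\cO\curl r\cdot\curl\xi&=\int_\cO\na r:\na\xi+\int_{\p\cO}Sr\cdot\xi.\label{green2}
\end{align}

Given two vector fields $U$ and $f$, we work with the system
\begin{equation}\label{sys}
\begin{cases}
\p_tw+\curl w\times U+w\cdot\na w-\Delta w+\na q=f,\quad\dive w=0&\text{in }\cO,\\
w\cdot\bn=0\quad\text{and}\quad\curl w\times\bn=A(w+U)&\text{on }\p\cO,\\
w=w_0&\text{at }t=0.
\end{cases}
\end{equation}
A solution on $[0,T]$ is \emph{strong} if it lies in $C([0,T];\cV)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)$. It is \emph{free} if $U=f=0$.

We say that $(U,f)$ is \emph{admissible} if $f\in L^2((0,T)\times\cO)$ vanishes in $\Omega$ and $U=\beta(t)\na\phi(x)$, where $\beta$ is smooth, $\phi\in H^3(\cO)$ is harmonic in $\Omega$, and $\p_\bn\phi=0$ on a neighbourhood of $\p\Omega\setminus\Sigma$ in $\p\cO$. In that case, if $w$ is a strong solution of \eqref{sys}, then
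\begin{equation}\label{restrict}
u:=(U+w)|_\Omega
\end{equation}
is in the class \eqref{class} and satisfies the equations and boundary conditions of \eqref{NS}. Indeed $\p_tU-\Delta U$ is a gradient, $\curl u=\curl w$, and
\[
u\cdot\na u=\curl w\times U+w\cdot\na w+\na\big(U\cdot w+\tfrac12|U|^2\big).
\]

\subsection{Reduction to approximate controllability in $L^4$}
We need four ingredients.

\smallskip
\noindent(1) The first one is the classical theory of strong solutions, for which we give a proof in Appendix \ref{app}. It holds in any smooth bounded domain, in particular with $\Omega$ in place of $\cO$.

\begin{proposition}\label{strong}
Let $T>0$, $w_0\in\cV$, $U\in C^1([0,T];H^2)$ and $f\in L^2(0,T;L^2)$.
\begin{itemize}
\item[(i)] The system \eqref{sys} has a unique maximal strong solution. Its lifespan has a positive lower bound which depends only on $T$ and on an upper bound for
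\[
\|w_0\|_{H^1}+\|U\|_{L^\infty(0,T;H^2)}+\|\p_tU\|_{L^1(0,T;H^2)}+\|f\|_{L^2(0,T;L^2)}.
\]
\item[(ii)] If $\|w(t)\|_4$ stays bounded, then $w$ is a strong solution on all of $[0,T]$.
\item[(iii)] If $w$ is free and $\|w(t)\|_4\le R$ on $[0,T]$, then there is $t\in(0,T)$ such that $\cN(w(t))=0$ on $\p\cO$ and $\|w(t)\|_{H^3}\le C(T,R)R$. Here $C(T,R)$ is nondecreasing in $R$.
\end{itemize}
\end{proposition}

\noindent(2) The second one is Guerrero's local result \cite{Guerrero}, in the form in which it is used in \cite{CMS,LSZ}.

\begin{theorem}\label{th-local}
For every $T>0$ there is $\eta>0$ with the following property. If $w_0\in\cV\cap H^3$ satisfies $\cN(w_0)=0$ on $\p\cO$ and $\|w_0\|_{H^3}\le\eta$, then there is $f\in L^2((0,T)\times\cO)$, vanishing outside $B$, for which \eqref{sys} with $U=0$ has a strong solution such that $w(T)=0$.
\end{theorem}

\noindent(3) The third one is a remainder estimate, proved in Section \ref{sec-rem}. It compares $w$ with a field $W\in C^1([0,T];\cV\cap H^2)$ which solves \eqref{sys} up to errors $F$ and $G$:
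\begin{equation}\label{sysW}
\begin{cases}
\p_tW+\curl W\times U+W\cdot\na W-\Delta W+\na Q=f+F&\text{in }\cO,\\
\curl W\times\bn=A(W+U)+G&\text{on }\p\cO.
\end{cases}
\end{equation}

\begin{theorem}\label{th-stab}
There are $c_0,C_0>0$, depending only on $\cO$ and $A$, such that the following holds. Let $U\in C^\infty([0,T]\times\overline\cO)$ be tangent to $\p\cO$, let $f\in L^2(0,T;L^2)$ and $w_0\in\cV$, and let $W$ be as above. Set
\begin{align*}
\Lambda&:=\int_0^T\big(1+\|\na U\|_\infty+\|W\|_\infty^2\big)\,dt,\\
\cE&:=\|w_0-W(0)\|_4^4+\int_0^T\big(\|F\|_4+\|G\|_{L^4(\p\cO)}^{8/5}\big)\,dt.
\end{align*}
If $e^{C_0\Lambda}\cE\le c_0$, then \eqref{sys} has a strong solution $w$ on $[0,T]$, and
\[
\sup_{[0,T]}\|w-W\|_4^4\le C_0e^{C_0\Lambda}\cE.
\]
\end{theorem}

\noindent(4) The last one is the global approximate result.

\begin{theorem}\label{th-app}
Let $w_0\in\cV\cap H^3$ and $\delta>0$. For every small enough $\e>0$ there is an admissible pair $(U,f)$ on $[0,\e]$, with $U(0)=U(\e)=0$, for which \eqref{sys} has a strong solution on $[0,\e]$ such that $\|w(\e)\|_4\le\delta$.
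\end{theorem}

\begin{proposition}
Proposition \ref{strong} and Theorems \ref{th-local}, \ref{th-stab} and \ref{th-app} imply Theorem \ref{main}.
\end{proposition}

\begin{proof}
Let $\eta$ be given by Theorem \ref{th-local} for the time $T/6$. Apply Theorem \ref{th-stab} with $U=f=W=0$, and then Proposition \ref{strong}(iii). This gives $\delta>0$ such that every free solution with $\|w_0\|_4\le\delta$ exists on $[0,T/6]$ and satisfies the hypotheses of Theorem \ref{th-local} at some time. We now proceed in six stages. Each lasts at most $T/6$, and we reset the time to $0$ at the start of each.

First we let $u_0$ evolve freely in $\Omega$, with the Navier condition on all of $\p\Omega$. By Proposition \ref{strong}, we reach a divergence free state $u_1\in H^3(\Omega)$ tangent to $\p\Omega$.

Second, we pass to $\cO$. Let $\tilde u\in H^2(\cO)$ be any extension of $u_1$, and write $\tilde u=\PP\tilde u+\na\phi$. Then $\Delta\phi=\dive\tilde u=0$ in $\Omega$, and $\p_\bn\phi=\tilde u\cdot\bn=0$ near $\p\Omega\setminus\Sigma$. Take a smooth $\beta$ with $\beta(0)=1$ and $\beta=0$ on $[1,\infty)$, and set $U:=\beta(t/h)\na\phi$ and $f:=0$. This pair is admissible, and the norms in Proposition \ref{strong}(i) are bounded independently of $h$. For small $h$ the solution of \eqref{sys} starting from $\PP\tilde u$ therefore exists on $[0,h]$. The field \eqref{restrict} goes from $u_1$ to the restriction of $w(h)\in\cV$.

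Third, a free evolution in $\cO$ leads to a state in $\cV\cap H^3$. Fourth, Theorem \ref{th-app} leads to a state of $L^4$ norm at most $\delta$. Fifth, a free evolution leads to a state to which Theorem \ref{th-local} applies. Sixth, that theorem leads to $0$.

The successive velocities in $\Omega$ match in $H^1(\Omega)$ at the junction times. We concatenate them and extend the result by $0$ up to time $T$.
\end{proof}

\subsection{An auxiliary potential flow}
We turn to Theorem \ref{th-app}. Choose $g\in C_c^\infty(B)$ with $\int g=0$ and $\int x_1g\neq0$, and let $\theta\in C^\infty(\overline\cO)$ solve
\[
\Delta\theta=g\quad\text{in }\cO,\qquad\p_\bn\theta=0\quad\text{on }\p\cO.
\]
The field $\na\theta$ is tangent to $\p\cO$, so its flow $(\Phi_\ell)_{\ell\in\R}$ consists of diffeomorphisms of $\overline\cO$ which preserve $\p\cO$.

\begin{lemma}\label{flush}
For almost every $y\in\cO$ there is $\ell\ge0$ such that $\Phi_\ell(y)\in B$.
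\end{lemma}

\begin{proof}
Let $Z$ be the compact set of the points of $\overline\cO$ whose forward orbit avoids $B$. For $\ell\ge0$ we have $\Phi_\ell(Z)\subset Z$. The Jacobian of $\Phi_\ell$ equals $1$ on $Z$, because $\Delta\theta=0$ outside $B$. Thus $\Phi_\ell(Z)$ has full measure in $Z$, and $\int_Z\theta\circ\Phi_\ell=\int_Z\theta$. Differentiating at $\ell=0^+$ gives $\int_Z|\na\theta|^2=0$.

Now $\theta$ is analytic in the connected open set $\cO\setminus\overline B$. If $Z$ had positive measure, $\theta$ would be constant there. Green's formula in $B$ would then give $\int_Bx_1\Delta\theta=0$, contrary to the choice of $g$.
\end{proof}

For $L>0$, to be chosen below, take $\lambda\in C_c^\infty((0,1))$ with $\lambda\ge0$ and $\max\lambda=L$, extended by zero to $\R$. We set
\[
u^0(s,x):=\lambda'(s)\na\theta(x),\qquad X_s:=\Phi_{\lambda(s)},\qquad Y_s:=X_s^{-1}.
\]
Then $X_s$ is the flow of $u^0$, and it is the identity for $s\notin(0,1)$. The linearized Euler operator is, up to a gradient,
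\begin{equation}\label{defL}
\cL m:=\p_sm+u^0\cdot\na m+(\na u^0)m=\p_sm+\curl m\times u^0+\na(u^0\cdot m).
\end{equation}
With a vector field $\zeta(s,y)$ we associate
\[
\zeta^\sharp(s,x):=\na Y_s(x)\,\zeta(s,Y_s(x)),\quad\text{so that}\quad\zeta=\na X_s\,(\zeta^\sharp\circ X_s).
\]
The components $Y^j_s$ of $Y_s$ are transported by $u^0$, whence $\cL\na Y_s^j=0$. This gives the Cauchy-Weber formula
\begin{equation}\label{weber}
\cL(\zeta^\sharp)=(\p_s\zeta)^\sharp.
\end{equation}

The next lemma removes the initial data by damping it in $B$.

\begin{lemma}\label{interior}
Let $w_0\in\cV\cap H^3$ and $\delta>0$. There are $L>0$, a smooth function $k(s,x)$ vanishing for $x\notin B$, and a field $m\in C(\R_+;H^3)\cap C^1(\R_+;H^2)$, constant in time for $s\ge1$, such that
\[
\cL m=-km,\qquad m(0)=w_0,\qquad\|\PP m(1)\|_4\le\delta/2.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be smooth, positive in $B$ and zero elsewhere. For $\gamma>0$ set
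\[
k(s,x):=\gamma\lambda(s)\psi(x),\quad a(s,y):=\exp\Big(-\int_0^sk(s',X_{s'}(y))\,ds'\Big),\quad m:=(aw_0)^\sharp.
\]
By \eqref{weber} we have $\cL m=-km$. Moreover $m(0)=w_0$ and $m(s)=a(1,\cdot)w_0$ for $s\ge1$.

Let $Z_L$ be the set of the points $y$ such that $\Phi_\ell(y)\notin B$ for all $\ell\in[0,L]$. If $y\notin Z_L$, then $k(s,X_s(y))>0$ for some $s$, so that $a(1,y)\to0$ as $\gamma\to\infty$. By dominated convergence, $\|m(1)\|_4\to\|w_0\|_{L^4(Z_L)}$. By Lemma \ref{flush}, this limit tends to $0$ as $L\to\infty$. We choose first $L$, and then $\gamma$, large enough.
\end{proof}

\subsection{Time scaling and approximate solutions}\label{sec-scaling}
From now on $u^0$, $k$ and $m$ are fixed. Implicit constants may depend on them, but not on time or on $\e\in(0,1)$. For $t\in[0,\e]$ we use the fast time $s:=t/\e^2\in[0,1/\e]$, we write $\js:=1+s$, and we set
\begin{equation}\label{Uf}
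U(t,x):=\e^{-2}u^0(s,x),\qquad f(t,x):=-\e^{-2}(km)(s,x).
\end{equation}
This pair is admissible and $U(0)=U(\e)=0$. It acts during the time $\e^2$ and creates a layer of width $\e$, which dissipates during the rest of $[0,\e]$.

\begin{theorem}\label{th-W}
There is $W\in C^1([0,\e];\cV\cap H^2)$, with $W(0)=w_0$, which satisfies \eqref{sysW} and
\begin{align}
\|W\|_\infty+\|G\|_{L^\infty(\p\cO)}&\lesssim1+\e^{-1}\js^{-3/2},\label{estW}\\
\|F\|_4&\lesssim1+\e^{-2+\frac1{16}}\js^{-3/2},\label{estF}\\
\|W(\e)-\PP m(1)\|_4&\lesssim\e^{1/2}.\label{estend}
\end{align}
\end{theorem}

\begin{proposition}
Theorems \ref{th-stab} and \ref{th-W} imply Theorem \ref{th-app}.
\end{proposition}

\begin{proof}
We apply Theorem \ref{th-stab} on $[0,\e]$. Since $dt=\e^2ds$, the bounds \eqref{estW} and \eqref{estF} give
\[
\Lambda\lesssim1+\int_0^1\|\na u^0\|_\infty\,ds+\int_0^\infty\js^{-3}\,ds\lesssim1,\qquad\cE\lesssim\e+\e^{\frac1{16}}+\e^{\frac25}.
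\]
So for small $\e$ the strong solution exists on $[0,\e]$, and $\|w(\e)-W(\e)\|_4\to0$ as $\e\to0$. We conclude with \eqref{estend} and Lemma \ref{interior}.
\end{proof}

It remains to prove Theorems \ref{th-W} and \ref{th-stab}.

\section{Dissipation of the boundary layer of a reversible flow}\label{sec-layer}

Fix a small $\delta_0>0$ and a function $d\in C^\infty(\overline\cO)$ which equals $\dist(\cdot,\p\cO)$ on the collar $\cC:=\{\dist(\cdot,\p\cO)\le\delta_0\}$ and exceeds $\delta_0$ elsewhere. We measure the distance to the boundary by the transported function
\[
\rho(s,x):=d(Y_s(x)).
\]
Uniformly in $s$, the space derivatives of $\rho$ and $Y_s$ are bounded, $\rho\gtrsim\dist(\cdot,\p\cO)$, and $|\na\rho|\gtrsim1$ on $\{\rho\le\delta_0\}$. On $\p\cO$ we have $\rho=0$ and $\na\rho=-|\na\rho|\bn$. For a profile $\Theta(s,x,z)$, with $z\ge0$, we write
\[
\{\Theta\}(s,x):=\Theta\big(s,x,\rho(s,x)/\e\big).
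\]

\begin{proposition}\label{layer}
There is a smooth vector field $\Psi(s,x,z)$ on $\R_+\times\overline\cO\times\R_+$, independent of $\e$, supported in $\{\rho<\delta_0\}$ and vanishing at $s=0$, such that $V:=\p_z\Psi$ satisfies
\begin{align}
\cL\{V\}&=|\na\rho|^2\{\p_z^2V\}\quad\text{in }\cO,\label{eqV}\\
|\na\rho|\,\p_zV|_{z=0}&=-Au^0\quad\text{on }\p\cO.\label{bcV}
\end{align}
Moreover, for all $\alpha$ and $j$ there is $C>0$ such that
\begin{equation}\label{decay}
|\p_x^\alpha\p_z^j\Psi(s,x,z)|\le C\js^{-1-\frac j2}e^{-\frac{z^2}{C\js}}.
\end{equation}
\end{proposition}

The proof uses the following fact on the heat equation on the half-line.

\begin{lemma}\label{heat}
Let $\tilde K(\sigma,y)$ be smooth on $\R\times\cC$ and vanish for $\sigma\notin[0,\sigma_1]$. There is a smooth solution $\tilde P(\sigma,y,z)$ of
\[
\p_\sigma\tilde P=\p_z^2\tilde P\quad\text{for }z\ge0,\qquad\tilde P|_{z=0}=\tilde K,\qquad\tilde P|_{\sigma\le0}=0,
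\]
such that $|\p_y^\alpha\p_z^j\tilde P|\le C\langle\sigma\rangle^{-1-\frac j2}e^{-z^2/(C\langle\sigma\rangle)}$ for $\sigma\ge0$, with $C=C(\alpha,j)$.
\end{lemma}

\begin{proof}
Let $H(\tau,z):=(\pi\tau)^{-1/2}e^{-z^2/4\tau}$. For $z>0$ the solution and its first derivative are
\[
\tilde P=-\int_0^\infty\p_zH(\tau,z)\tilde K(\sigma-\tau,y)\,d\tau,\qquad
\p_z\tilde P=-\int_0^\infty H(\tau,z)\p_\sigma\tilde K(\sigma-\tau,y)\,d\tau.
\]
Derivatives in $y$ and $\sigma$ fall on $\tilde K$, and $\p_z^2$ may be replaced by $\p_\sigma$. So $\tilde P$ is smooth up to $z=0$, and for $\sigma\le2\sigma_1$ it suffices to treat $j=0$ and $j=1$. These cases follow from $e^{-z^2/4\tau}\le e^{-z^2/8\tau}e^{-z^2/16\sigma_1}$ for $\tau\le2\sigma_1$, because the integrals $\int_0^\infty z\tau^{-3/2}e^{-z^2/8\tau}d\tau$ and $\int_0^{2\sigma_1}\tau^{-1/2}d\tau$ are finite and independent of $z$.

For $\sigma\ge2\sigma_1$, the first integral only involves $\tau\in[\sigma-\sigma_1,\sigma]\subset[\sigma/2,\sigma]$. We then use $|\p_z^{j+1}H|\lesssim\tau^{-1-j/2}e^{-z^2/8\tau}$.
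\end{proof}

\begin{proof}[Proof of Proposition \ref{layer}]
For $y\in\cC$ let
\[
J(\ell,y):=\big|(\na\Phi_\ell(y))^{-1}\na d(y)\big|,\qquad\kappa(s,y):=J(\lambda(s),y)^2=|\na\rho|^2(s,X_s(y)).
\]
The function $\kappa$ is smooth and positive, and it equals $1$ for $s\notin(0,1)$. Let $\chi\in C^\infty(\overline\cO)$ be equal to $1$ on $\p\cO$ and supported in $\{d<\delta_0\}$. We define
\begin{equation}\label{defK}
K(s,y):=-\chi(y)\int_0^{\lambda(s)}J(\ell,y)\,\na\Phi_\ell(y)\,(A\na\theta)(\Phi_\ell(y))\,d\ell.
\end{equation}
Differentiating in $s$, we find
\begin{equation}\label{dK}
(\p_sK)^\sharp=-|\na\rho|Au^0\quad\text{on }\p\cO.
\end{equation}
The key point is that $K$ vanishes for $s\ge1$, because $\lambda$ has come back to $0$.

Set $\sigma(s,y):=\int_0^s\kappa(s',y)\,ds'$. For each $y$ this is a smooth change of time, with $\sigma$ comparable to $s$. Its $y$-derivatives of positive order are bounded, since they do not depend on $s$ for $s\ge1$. Define $\tilde K$ by $\tilde K(\sigma(s,y),y)=K(s,y)$, let $\tilde P$ be given by Lemma \ref{heat}, and put $P(s,y,z):=\tilde P(\sigma(s,y),y,z)$. This field vanishes for $y$ outside the support of $\chi$, and we extend it by zero outside $\cC$. It satisfies
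\begin{equation}\label{eqP}
\p_sP=\kappa\,\p_z^2P,\qquad P|_{z=0}=K,\qquad P|_{s=0}=0.
\end{equation}

We take $\Psi:=P^\sharp$, with $z$ as a parameter. Then \eqref{decay} follows from Lemma \ref{heat}, the chain rule and $\p_\sigma\tilde P=\p_z^2\tilde P$. Next, $\{V\}=\zeta^\sharp$ with $\zeta(s,y):=\p_zP(s,y,d(y)/\e)$, so that \eqref{weber} and \eqref{eqP} give \eqref{eqV}. Finally, at $z=0$,
\[
|\na\rho|^2\p_zV=(\kappa\,\p_z^2P)^\sharp=(\p_sK)^\sharp,
\]
and \eqref{bcV} follows from \eqref{dK}.
\end{proof}

\begin{remark}
Since $\int_0^\infty V\,dz=-K^\sharp$, formula \eqref{defK} gives the mean of the layer. Its vanishing for $s\ge1$ is the reason why $V$ decays like $s^{-3/2}$ rather than $s^{-1/2}$.
\end{remark}

\section{Proof of Theorem \ref{th-W}}\label{sec-W}

Recall that $s=t/\e^2\le1/\e$. Thus $\e^2\js\le2\e$, and at $z=\rho/\e$ the exponential in \eqref{decay} is at most $\exp(-\dist(x,\p\cO)^2/(C\e))$. Consequently
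\begin{equation}\label{Lp}
\|\{\p_x^\alpha\p_z^jV\}\|_p\lesssim\e^{\frac1{2p}}\js^{-3/2}\quad\text{for all }\alpha,\ j\ge0\text{ and }1\le p\le\infty.
\end{equation}

\subsection{Construction of the approximate solutions}
We set
\begin{equation}\label{defW}
\mu:=m+\e^{-1}\{V\},\qquad W(t):=\PP\mu(s).
\end{equation}
Then $W\in C^1([0,\e];\cV\cap H^2)$ and $W(0)=w_0$. At $t=\e$ we have $s=1/\e$ and $m(s)=m(1)$, so \eqref{estend} follows from \eqref{Lp}.

The next lemma says that the projection removes the normal part of the layer, up to a term bounded in $L^8$. It replaces the pressure layers, normal velocity layers and backflows of \cite{LSZ}. On the support of $\Psi$ we put
\[
\nu:=\na\rho/|\na\rho|^2,\qquad V_\parallel:=V-(V\cdot\na\rho)\nu.
\]
Note that $V_\parallel\cdot\na\rho=0$ and that $V_\parallel$ also satisfies \eqref{Lp}.

\begin{lemma}\label{proj}
One has $W=v+e$, where $v:=\e^{-1}\{V_\parallel\}$ and
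\begin{equation}\label{este}
\|e\|_8\lesssim1,\qquad\|e\|_{W^{1,8}}\lesssim1+\e^{-1}\js^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi_0:=\Psi-\Psi|_{z=0}$, so that $\p_z\Psi_0=V$, and set
\[
e_1:=\{\curl_x(\Psi_0\times\nu)\},\qquad e_2:=\{\na_x(\Psi_0\cdot\nu)\}.
\]
Since $\na\rho\times(V\times\nu)=V_\parallel$ and $(V\cdot\nu)\na\rho=V-V_\parallel$, the chain rule gives
\[
\curl\{\Psi_0\times\nu\}=v+e_1,\qquad\na\{\Psi_0\cdot\nu\}=\e^{-1}\{V\}-v+e_2.
\]
The field $\{\Psi_0\times\nu\}$ vanishes on $\p\cO$. Adding the two identities and using \eqref{Pcurl}, we get $\e^{-1}\PP\{V\}=v+e_1-\PP(e_1+e_2)$. Hence
\[
e=\PP m+e_1-\PP(e_1+e_2).
\]
By \eqref{decay}, $\|e_i\|_\infty\lesssim1$ and $\|\na e_i\|_\infty\lesssim1+\e^{-1}\js^{-3/2}$. Moreover $m$ is bounded in $H^3\subset W^{1,8}$. We conclude by the boundedness of $\PP$ on $L^8$ and $W^{1,8}$.
\end{proof}

Since $W^{1,8}\subset L^\infty$, this lemma and \eqref{Lp} give the bound on $W$ in \eqref{estW}.

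\subsection{Consistency estimates}
We now check \eqref{sysW}, with $U$ and $f$ given by \eqref{Uf}.

\step{The boundary condition. Definition and estimate of $G$.}
We have
\[
\curl W=\curl\mu=\curl m+\e^{-1}\{\curl_xV\}+\e^{-2}\na\rho\times\{\p_zV\}.
\]
On $\p\cO$, by \eqref{bcV}, the last term equals $\bn\times AU$. As $AU$ is tangent, $(\bn\times AU)\times\bn=AU$. The boundary condition of \eqref{sysW} therefore holds with
\[
G:=\big(\curl m+\e^{-1}\{\curl_xV\}\big)\times\bn-AW.
\]
The bound on $G$ in \eqref{estW} follows from \eqref{Lp}, the embedding $H^3\subset W^{1,\infty}$ and the bound on $W$.

\step{The equation. Definition of $F$.}
The difference $\mu-W$ is a gradient. By \eqref{defL}, the fields
\[
\p_tW+\curl W\times U-\Delta W\quad\text{and}\quad\e^{-2}\cL\mu-\Delta\mu
\]
thus differ by a gradient. We have $\e^{-2}\cL m=f$ and
\[
\Delta\{V\}=\e^{-2}|\na\rho|^2\{\p_z^2V\}+\e^{-1}\{2\na\rho\cdot\na_x\p_zV+\Delta\rho\,\p_zV\}+\{\Delta_xV\}.
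\]
By \eqref{eqV}, the terms of order $\e^{-3}$ in $\e^{-2}\cL\mu-\Delta\mu$ cancel. So the first equation of \eqref{sysW} holds with
\begin{equation}\label{defF}
F:=W\cdot\na W-\Delta m-\e^{-2}\{2\na\rho\cdot\na_x\p_zV+\Delta\rho\,\p_zV\}-\e^{-1}\{\Delta_xV\}.
\end{equation}

\step{Estimate of $F$.}
By \eqref{Lp} and $H^3\subset W^{2,4}$, the terms of \eqref{defF} other than $W\cdot\na W$ have $L^4$ norm $\lesssim1+\e^{-2+\frac18}\js^{-3/2}$.

For the remaining term we use $W=v+e$. As $V_\parallel\cdot\na\rho=0$, we have $v\cdot\na v=\e^{-2}\{V_\parallel\cdot\na_xV_\parallel\}$, whence
\[
\|v\cdot\na v\|_4\lesssim\e^{-2+\frac18}\js^{-3}.
\]
Moreover $\|v\|_8+\e\|\na v\|_8\lesssim\e^{-1+\frac1{16}}\js^{-3/2}$ by \eqref{Lp}. H\"older's inequality and \eqref{este} then give
\begin{align*}
\|v\cdot\na e\|_4+\|e\cdot\na v\|_4&\lesssim\e^{-2+\frac1{16}}\js^{-3/2},\\
\|e\cdot\na e\|_4&\lesssim1+\e^{-1}\js^{-3/2}.
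\end{align*}
This proves \eqref{estF} and completes the proof of Theorem \ref{th-W}. \qed

\section{Estimate of the remainder}\label{sec-rem}

In this section we prove Theorem \ref{th-stab}. All constants depend only on $\cO$ and $A$. Let $w$ be the maximal strong solution of \eqref{sys}. The remainder $r:=w-W$ takes values in $\cV$ and satisfies
\begin{equation}\label{eqr}
\begin{cases}
\p_tr-\Delta r+\curl r\times U+w\cdot\na r+r\cdot\na W+\na(q-Q)=-F&\text{in }\cO,\\
\curl r\times\bn=Ar-G&\text{on }\p\cO.
\end{cases}
\end{equation}

\subsection{The test function}
We set
\[
\xi:=|r|^2r,\qquad\zeta:=\PP\xi,\qquad N:=\|r\|_4,\qquad\cD^2:=\big\||r|\na r\big\|_2^2+N^4.
\]
For almost every $t$ we have $r\in H^2$, so $\xi\in H^1$ and $\zeta\in\cV$. By H\"older's inequality and the boundedness of $\PP$,
\begin{equation}\label{zeta}
\|\zeta\|_{4/3}\lesssim N^3,\qquad\|\zeta\|_{W^{1,4/3}}\lesssim N\cD.
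\end{equation}
We also have $\||r|^2\|_2=N^2$ and $\||r|^2\|_4\lesssim\||r|^2\|_{H^1}\lesssim\cD$. Applying \eqref{trace} to $\zeta$ with $p=4/3$, and to $|r|^2$ with $p=2$, we obtain
\begin{equation}\label{traces}
\|\zeta\|_{L^{4/3}(\p\cO)}\lesssim N^{3/2}\cD^{3/4},\qquad\|r\|_{L^4(\p\cO)}\lesssim N^{1/2}\cD^{1/4}.
\end{equation}

\subsection{$L^4$ estimate}
We multiply \eqref{eqr} by $\zeta$ and integrate over $\cO$. The pressure disappears. Since $\PP\p_tr=\p_tr$, and $r$ lies locally in $H^1_tL^2_x\cap L^\infty_tL^6_x$, the first term gives $\int\p_tr\cdot\xi=\frac14\frac d{dt}N^4$. The source term is bounded by $C\|F\|_4N^3$. Three terms remain.

\step{The viscous term.}
We use \eqref{green1}, the identity $\curl\zeta=\curl\xi$, and \eqref{green2}:
\[
-\int_\cO\Delta r\cdot\zeta=\int_\cO\na r:\na\xi+\int_{\p\cO}\big(Sr\cdot\xi-Ar\cdot\zeta+G\cdot\zeta\big).
\]
Since $\na r:\na\xi\ge|r|^2|\na r|^2$, it follows from \eqref{traces} that
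\[
-\int_\cO\Delta r\cdot\zeta\ge\cD^2-N^4-CN^2\cD-C\|G\|_{L^4(\p\cO)}N^{3/2}\cD^{3/4}.
\]

\step{The transport by $U$.}
Because $\dive r=0$,
\begin{align*}
\curl r\times U&=U\cdot\na r+(\na U)r-\na(U\cdot r),\\
\curl(r\times U)&=U\cdot\na r-r\cdot\na U+(\dive U)r.
\end{align*}
So $\curl r\times U$ and $\curl(r\times U)$ differ by a gradient and by a term bounded by $C|\na U||r|$. Both $r$ and $U$ are tangent to $\p\cO$, hence $r\times U$ is normal there. By \eqref{Pcurl}, we may thus replace $\zeta$ by $\xi$ when testing $\curl(r\times U)$. With \eqref{zeta}, this gives
\[
\int_\cO(\curl r\times U)\cdot\zeta=\frac14\int_\cO U\cdot\na|r|^4+O(\|\na U\|_\infty N^4)=O(\|\na U\|_\infty N^4),
\]
after a last integration by parts.

\step{The other convective terms.}
The fields $w=W+r$ and $r$ belong to $\cV$. Integrating by parts and using \eqref{zeta}, we get
\[
\Big|\int_\cO(w\cdot\na r+r\cdot\na W)\cdot\zeta\Big|\lesssim\big(\|W\|_\infty N+\||r|^2\|_4\big)\|\na\zeta\|_{4/3}\lesssim\|W\|_\infty N^2\cD+N\cD^2.
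\]

\subsection{End of the proof of Theorem \ref{th-stab}}
Summing these estimates and applying Young's inequality, we arrive at
\begin{align*}
\frac d{dt}N^4+2\cD^2\le C_1\Big(&N\cD^2+\big(1+\|\na U\|_\infty+\|W\|_\infty^2\big)N^4\\
&+\|F\|_4N^3+\|G\|_{L^4(\p\cO)}^{8/5}N^{12/5}\Big),
\end{align*}
for some $C_1\ge1$. As long as $N\le1/C_1$, the first term on the right is absorbed and the powers of $N$ in the last two are at most $1$. Gronwall's lemma then gives $N^4\le C_1e^{C_1\Lambda}\cE$.

Take $C_0:=C_1$ and $c_0:=1/(2C_1^5)$. Under the assumption $e^{C_0\Lambda}\cE\le c_0$, we have $N(0)<1/C_1$, and the bound just obtained is smaller than $C_1^{-4}$. By continuity, $N$ never reaches $1/C_1$, so the bound holds on the whole interval of existence. In particular $\|w\|_4$ is bounded, and $w$ is a strong solution on $[0,T]$ by Proposition \ref{strong}(ii). \qed

\appendix
\section{On strong solutions with Navier boundary conditions}\label{app}

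We prove Proposition \ref{strong}. By \eqref{green2} and \eqref{trace}, for $c_*$ large enough the symmetric form
\[
\fa(v,\zeta):=\int_\cO\curl v\cdot\curl\zeta-\int_{\p\cO}Av\cdot\zeta+c_*\int_\cO v\cdot\zeta
\]
is a scalar product on $\cV$ equivalent to that of $H^1$. We use the elliptic regularity of the Stokes problem with slip conditions \cite{ADN,SS,BdV04}: if $v\in\cV$ satisfies $\fa(v,\zeta)=\int_\cO F\cdot\zeta+\int_{\p\cO}G\cdot\zeta$ for all $\zeta\in\cV$, then
\begin{equation}\label{stokes}
\|v\|_{H^{j+2}}\lesssim\|F\|_{H^j}+\|G\|_{H^{j+1/2}(\p\cO)},\qquad j=0,1.
\end{equation}
In particular the self-adjoint operator associated with $\fa$ is $\bA=\PP(c_*-\Delta)$, with domain $\{v\in\cV\cap H^2:\curl v\times\bn=Av\text{ on }\p\cO\}$.

\step{$H^1$ estimate. Proof of (i) and (ii).}
Let $w_U(t)\in\cV$ solve the above problem with $F=0$ and $G=AU(t)$. By \eqref{stokes}, the linear map $U(t)\mapsto w_U(t)$ is bounded on $H^2$. In terms of $v:=w-w_U$, the system \eqref{sys} reads
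\[
\p_tv+\bA v=\PP\big(f+c_*w-\curl w\times U-w\cdot\na w\big)-\p_tw_U.
\]
We test it with $\bA v$, using $\int\p_tw_U\cdot\bA v=\fa(\p_tw_U,v)$ and
\[
\|w\cdot\na w\|_2\lesssim\|w\|_4\|w\|_{H^1}^{1/4}\|w\|_{H^2}^{3/4}.
\]
With $E:=\fa(v,v)$, Young's inequality gives, for some $c>0$,
\begin{equation}\label{H1}
\begin{split}
E'+c\|v\|_{H^2}^2\lesssim{}&\big(1+\|U\|_{H^2}^2+\|w\|_4^8\big)\big(E+\|U\|_{H^2}^2\big)\\
&+\|\p_tU\|_{H^2}E^{1/2}+\|f\|_2^2.
\end{split}
\end{equation}
This holds for strong solutions, and also for the Galerkin approximations of $v$ in an eigenbasis of $\bA$. Since $\|w\|_4^2\lesssim E+\|U\|_{H^2}^2$, it bounds $E$ on a time interval which depends only on the quantities listed in (i). The usual compactness argument yields a strong solution on this interval. Uniqueness follows from the $L^2$ estimate of the difference of two solutions.

If $\|w\|_4$ is bounded, then \eqref{H1} and Gronwall's lemma bound $\|w\|_{H^1}$. The solution can then be continued up to $T$ by (i), which proves (ii).

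\step{Regularization. Proof of (iii).}
Here $U=f=0$, $v=w$, and $C$ denotes constants depending on $T$ and $R$, nondecreasing in $R$. The energy identity gives $\int_0^TE\,dt\le CR^2$. We multiply \eqref{H1} by $t$ and integrate. Since the equation gives $\|\p_tw\|_2\le C\|w\|_{H^2}$, we get
\[
\int_0^Tt\big(\|w\|_{H^2}^2+\|\p_tw\|_2^2\big)\,dt\le CR^2.
\]
Next, $\dot w:=\p_tw$ satisfies
\[
\frac12\frac d{dt}\|\dot w\|_2^2+\fa(\dot w,\dot w)-c_*\|\dot w\|_2^2=\int_\cO(\dot w\cdot\na\dot w)\cdot w\lesssim R\|\dot w\|_2^{1/4}\|\dot w\|_{H^1}^{7/4}.
\]
We apply Young's inequality, multiply by $t^2$ and integrate, which gives $\int_0^Tt^2\|\dot w\|_{H^1}^2dt\le CR^2$. This computation is justified by performing it first on difference quotients in time.

There is therefore a time $t\in(T/2,T)$ at which the equation and the boundary condition hold and $\|w\|_{H^2}+\|\dot w\|_{H^1}\le CR$. At this time, \eqref{stokes} with $j=1$ yields
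\[
\|w\|_{H^3}\lesssim\|\dot w\|_{H^1}+\|w\|_{H^1}+\|w\|_{H^2}^2\le CR.
\]
This completes the proof of Proposition \ref{strong}. \qed

\end{document}
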